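\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{maintheorem}{Theorem}
\swapnumbers
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newcommand{\numpar}[1]{\par\medskip\noindent
  \refstepcounter{prop}\textbf{\theprop\ #1.}\ }

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\VV}{\mathbb{V}}
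\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\isomto}{\xrightarrow{\ \sim\ }}

\title{Group schemes over the dual numbers via tangent torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Romagny and Tossici, Weil restriction identifies smooth
affine group schemes over a ring of dual numbers $k[I]$ with extensions of
smooth affine $k$-group schemes by their Lie algebras. We give a short proof,
in their wider setting of rigid, differentially flat group schemes over an
arbitrary ring. The adjunction that defines Weil restriction says that rigid
schemes are equivalent to trivializable torsors under tangent bundles, and
the theorem follows on passing to group objects. We also correct two points
of the original statement.
\end{abstract}

\section{Introduction}

In all that follows, $k$ is a commutative ring and $I$ is a finite free
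$k$-module. For a $k$-algebra $R$ we put $R[I]=R\oplus(R\otimes I)$, with
$I^2=0$; unadorned tensor products are over $k$. The projection
$\Spec(k[I])\to\Spec(k)$ is called $h$. Script letters $\sX,\sG$ stand for
$k[I]$-schemes, and the matching letters $X,G$ for their special fibres, that
is, their reductions modulo $I$. Schemes are affine, except in
Subsection~\ref{ss:general}.

\subsection{Motivation, results and plan}

\numpar{Motivation}
The deformations over $k[I]$ of a smooth affine $k$-group scheme $G$ and the
extensions of $G$ by $\Lie(G,I)=\Lie G\otimes I$ are classified by one and
the same cohomology group. Romagny and Tossici \cite{RT19} turned this
coincidence into an equivalence of categories, given by the Weil restriction
$h_*$. Their proof, the only one we know of, constructs a quasi-inverse as a
quotient $h^*E/K_{-1}$. It uses computations with cocycles and exponentials
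to study $K_{-1}$, a theorem of Perrin to represent the quotient, and a
theory of group algebra schemes to compare the two functors.

Our purpose is to show that these steps can be omitted. The equivalence
already exists for schemes without a group law, where it restates the
definition of $h_*$.

\numpar{Results}
We keep the terminology of \cite{RT19}. A scheme over a ring is
\emph{differentially flat} if it and its module of differentials are flat
over that ring. A $k[I]$-scheme $\sX$ is \emph{rigid} if there is an
isomorphism of schemes $h^*X\simeq\sX$ reducing to the identity of $X$.
Smooth affine schemes have both properties. The affine, differentially flat,
rigid $k[I]$-group schemes form a category $\Gr/k[I]$.

By an \emph{extension} we mean a sequence of $k$-group schemes
\[
1\longrightarrow\Lie(G,I)\xrightarrow{\ \iota\ }E
\xrightarrow{\ \pi\ }G\longrightarrow1,
\]
exact for the fpqc topology, in which conjugation induces the adjoint action:
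\begin{equation}\label{eq:ad}
p\,\iota(\xi)\,p^{-1}=\iota\big(\Ad(\pi p)\,\xi\big)
\qquad\text{for }p\in E,\ \xi\in\Lie(G,I).
\end{equation}
A morphism of extensions is a pair of homomorphisms $\varphi\colon E\to E'$,
$\psi\colon G\to G'$ with $\pi'\varphi=\psi\pi$ and
$\varphi\iota=\iota'\,\dd\psi$. The extensions with $G$ affine and
differentially flat form a category $\Ext(I)/k$. A sequence of extensions is
\emph{exact} if its three rows (Lie algebras, middle terms, quotients) are
exact. A \emph{section} of $\pi$ always means a section as a morphism of
schemes. Finally, $\omega_G$ is the cotangent module of $G$ at the unit.

\begin{maintheorem}\label{main}
{\rm(1)} Weil restriction is an equivalence, compatible with base change in
$k$, from $\Gr/k[I]$ to the full subcategory of $\Ext(I)/k$ where $\pi$ has
a section. A section exists whenever $\omega_G$ is projective; this holds if
$G$ is smooth or just finitely presented, and for every $G$ if $k$ is a field.

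\smallskip\noindent
{\rm(2)} The functor $h_*$ takes an exact sequence
$1\to\sG'\to\sG\to\sG''\to1$ of $\Gr/k[I]$ to an exact sequence
$1\to h_*\sG'\to h_*\sG\to h_*\sG''$, which is also exact on the right when
$\sG'$ is smooth. On smooth objects, $h_*$ is an equivalence that preserves
and reflects short exact sequences.

\smallskip\noindent
{\rm(3)} The functor $h_*$ carries sums and scalar multiples of deformations
of a given $G$ to Baer sums and scalar multiples of extensions. In the
language of \cite{RT19}, it is a morphism of $\mathbb{O}_k$-module stacks.

\smallskip\noindent
{\rm(4)} Let $\sG\in\Gr/k[I]$, and let $P$ be one of: finite type, smooth,
connected, unipotent, split unipotent, solvable. Both $\sG$ and $h_*\sG$ are
flat, and the fibres of $\sG$ have $P$ if and only if those of $h_*\sG$ do.
Moreover $\sG$ is of finite type (resp.\ smooth, resp.\ commutative) if and
only if $h_*\sG$ is.
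\end{maintheorem}

\numpar{Comments on the statement}
This is the main theorem of \cite{RT19}, with the same hypotheses on $k$, $I$
and $\sG$. It differs from the printed statement in two places, and in both
the printed statement is false.

First, \cite[\S4.3]{RT19} asserts that every object of $\Ext(I)/k$ has a
section. This can fail for groups of infinite type over $\ZZ$, and then $h_*$
is not essentially surjective (Example~\ref{ex:section}). Part~(1) determines
the essential image exactly. The remaining extensions turn out to be Weil
restrictions of non-rigid groups (Proposition~\ref{prop:general}). Second,
the introduction of \cite{RT19} reads commutativity fibrewise in~(4), whereas
it must have its usual meaning (Example~\ref{ex:comm}).

\numpar{Earlier work}
The ingredients of the proof are classical. The action of derivations on
infinitesimal liftings, and the resulting link between deformations and
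torsors under the tangent bundle, are in \cite[Exp.~III, \S\S5--6]{SGA1}; see
Wise \cite{Wi11} for general square-zero extensions. The same torsor
structure is familiar for the prolongation spaces of differential algebra
\cite{Ro07,MS08}. The idea of viewing a group extension as a torsor with a
multiplication is Grothendieck's \cite[Exp.~VII, \S1]{SGA7}. Within
\cite{RT19}, the closest points are the correspondence between
rigidifications and sections (\S3.3) and the equivariance of rigidifications
(\S5.1), which is proved there with group algebras. What we add is to let the
base of the torsor vary and to allow all morphisms, so that the group law
comes along for free. We use no result of \cite{RT19}.

\numpar{Plan}
After the reminders of Subsection~\ref{ss:prelim}, we treat schemes in
Section~\ref{s:schemes} and identify the group objects in
Section~\ref{s:groups}. Section~\ref{s:proof} deduces Theorem~\ref{main} and
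recovers the quasi-inverse of \cite{RT19}. The Appendix, on which the proof
does not depend, gives the two counterexamples and extends the equivalence to
non-rigid and non-affine groups.

\subsection{Generalities on Weil restriction and tangent bundles}
\label{ss:prelim}

We argue with points having values in a variable $k$-algebra $R$, and we
write $\VV(M)=\Spec\Sym(M)$.

\numpar{Weil restriction}
By definition $(h_*\sX)(R)=\sX(R[I])$. The \emph{tangent bundle} of
$X=\Spec(A)$, relative to $I$, is $\T X=h_*h^*X$. Its fibre $\T_xX$ over a
point $x\colon A\to R$ is the additive group of $k$-derivations
$A\to R\otimes I$, where $A$ acts through $x$. Thus
$\T X=\VV(\Omega^1_{X/k}\otimes I^\vee)$, with zero section
$0\colon x\mapsto0_x$. The functor $\T$ commutes with products, and for
$\psi\colon X\to Y$ the map $\dd\psi=\T\psi$ is additive on fibres. The
adjunction between $h^*$ and $h_*$ is the bijection
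\begin{equation}\label{eq:adj}
\Hom_{k[I]}(h^*X,\sY)\isomto\Hom_k(X,h_*\sY),\qquad u\longmapsto h_*u\circ0.
\end{equation}

\numpar{Lie algebras}\label{par:lie}
Let $G$ be a $k$-group scheme with multiplication $m$. Then $\T G$ is a group
scheme with multiplication $\dd m$, and $L=\Lie(G,I)$ is the kernel of
$\T G\to G$. The zero section gives $\T G=L\rtimes G$, where
$\Ad(g)\xi=0_g\,\xi\,0_g^{-1}$. Applying $\dd m$ to
$(\xi,\eta0_g)=(\xi,0_g)+(0_1,\eta0_g)$ gives $\xi\eta0_g=\xi0_g+\eta0_g$ for
$\xi,\eta\in L$. In other words, for $g\in G(R)$,
\begin{equation}\label{eq:triv}
L(R)\longrightarrow\T_gG,\quad\xi\longmapsto\xi0_g
\quad\text{is an isomorphism of groups.}
\end{equation}
In particular $L$ is the vector group $\VV(\omega_G\otimes I^\vee)$. It is of
finite type, or smooth, if $G$ is. It is flat if $G$ is differentially flat,
because the $k$-module $\omega_G$ is a direct summand of
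$\Omega^1_{G/k}\simeq\cO_G\otimes\omega_G$.

\numpar{The fibre criterion}\label{par:fibre}
A morphism of flat $k[I]$-schemes is faithfully flat, resp.\ an isomorphism,
as soon as its special fibre is. This follows from \cite[Tag~06A5]{SP},
resp.\ from Nakayama's lemma for a nilpotent ideal. For instance, if $\sX$ is
smooth and affine, the inclusion $X\subset\sX$ extends to a morphism
$h^*X\to\sX$, which is then an isomorphism; so $\sX$ is rigid.

\section{Weil restriction of schemes}\label{s:schemes}

In this section there are no group laws.

\subsection{Torsor structure of the Weil restriction}\label{ss:torsor}

\begin{definition}\label{def:torsor}
A \emph{tangent torsor} is a morphism of $k$-schemes $\pi\colon P\to X$ that
admits a section, together with an action $\T X\times_XP\to P$,
$(v,p)\mapsto v+p$, which is simply transitive on the fibres of
$P(R)\to X(R)$ for all $R$. A \emph{morphism} of tangent torsors is a pair
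$\varphi\colon P\to P'$, $\psi\colon X\to X'$ with $\pi'\varphi=\psi\pi$
which is \emph{equivariant}:
\[
\varphi(v+p)=\dd\psi(v)+\varphi(p).
\]
\end{definition}

The section is not part of the data. Since $\T$ commutes with products, this
category has finite products, computed on $P$ and $X$ separately.

Let $\sX=\Spec(\sA)$, and let $\pi\colon h_*\sX\to X$ be reduction modulo
$I$. Take a point $p\colon\sA\to R[I]$ above $x\in X(R)$. A map $v+p$ with
$v\colon\sA\to R\otimes I$ is again a homomorphism of $k[I]$-algebras exactly
when $v$ is a $k[I]$-linear derivation at $x$. Such a derivation kills
$I\sA$, so it is the same thing as an element of $\T_xX$. Hence addition of
maps defines an action of $\T X$ on $h_*\sX$, simply transitive on nonempty
fibres. For any $u\colon\sX\to\sY$, with ring map $u^\sharp$, the morphism
$h_*u$ is equivariant because
\[
(v+p)\circ u^\sharp=v\circ u^\sharp+p\circ u^\sharp.
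\]
For $\sX=h^*X$ we obtain $\T X$ acting on itself by addition. Thus $h_*\sX$
is a tangent torsor whenever $\sX$ is rigid.

\subsection{The equivalence for schemes}

\begin{prop}\label{prop:schemes}
The functor $h_*$ is an equivalence from the category of rigid
$k[I]$-schemes, with all $k[I]$-morphisms, to the category of tangent torsors.
\end{prop}

\begin{proof}
Let $\pi\colon P\to Y$ be a tangent torsor and $X$ a $k$-scheme. Restriction
to the zero section is a bijection from morphisms of tangent torsors
$\T X\to P$ to morphisms of schemes $f\colon X\to P$. Indeed, the only
possible extension of $f$ is
\[
\psi=\pi f,\qquad\varphi(v)=\dd\psi(v)+f(x)\quad\text{for }v\in\T_xX,
\]
and it is equivariant because $\dd\psi$ is additive.

Take $P=h_*\sY$. Comparison with \eqref{eq:adj} shows that $h_*$ is bijective
on morphisms $h^*X\to\sY$. Every rigid scheme is isomorphic to some $h^*X$,
so $h_*$ is fully faithful. Next take any $P$, with $X=Y$ and $f$ a section
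of $\pi$. Then $\psi$ is the identity, and $\varphi\colon h_*h^*Y\to P$ is an
isomorphism by simple transitivity. So $h_*$ is essentially surjective.
\end{proof}

\section{Extensions}\label{s:groups}

In this section we compare extensions with tangent torsors. No flatness is
assumed.

\subsection{Extensions as group objects}

\begin{prop}\label{prop:groups}
The category of group objects in tangent torsors is isomorphic to the
category of extensions that have a section.
\end{prop}

\begin{proof}
An object of either category is a homomorphism of $k$-group schemes
$\pi\colon E\to G$ having a section, with one more piece of data. For an
extension, it is an isomorphism $\iota$ from $L=\Lie(G,I)$ to $\ker\pi$
satisfying \eqref{eq:ad}. For a group object, it is a tangent torsor structure
\[
a\colon\T G\times_GE\longrightarrow E
\]
for which multiplication, unit and inversion are equivariant. For
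multiplication this reads $(v+p)(w+q)=vw+pq$, which says that $a$ is a
homomorphism of $k$-group schemes. The other two conditions follow, since a
homomorphism preserves units and inverses.

From $\T G=L\rtimes G$ we get $\T G\times_GE=L\rtimes E$, where $E$ acts
through $\Ad\circ\,\pi$. A homomorphism $a\colon L\rtimes E\to E$ which is
the identity on $E$ amounts to a homomorphism $\iota\colon L\to E$ satisfying
\eqref{eq:ad}, by the rule
\begin{equation}\label{eq:rule}
\xi0_{\pi p}+p=\iota(\xi)\,p.
\end{equation}
By \eqref{eq:triv}, this rule defines a simply transitive action on the
fibres of $\pi$ if and only if $\iota$ is an isomorphism onto $\ker\pi$. So
the objects correspond.

Finally, let $(\varphi,\psi)$ be a pair of homomorphisms with
$\pi'\varphi=\psi\pi$. As $\dd\psi(\xi0_g)=\dd\psi(\xi)\,0_{\psi g}$,
rule~\eqref{eq:rule} turns equivariance into
$\varphi(\iota(\xi)p)=\iota'(\dd\psi(\xi))\,\varphi(p)$, that is, into
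$\varphi\iota=\iota'\,\dd\psi$. So the morphisms correspond as well.
\end{proof}

\subsection{Existence of sections}

\begin{lemma}\label{lem:section}
If $\omega_G$ is projective, every extension with quotient $G$ has a section.
\end{lemma}

\begin{proof}
Put $G=\Spec(A)$ and $M=\omega_G\otimes I^\vee$, so that $L(R)=\Hom_k(M,R)$.
The $L$-torsor $E\to G$ becomes trivial over a faithfully flat $A$-algebra
$B$. Its \v{C}ech class lies in the middle cohomology of the complex obtained
by applying $\Hom_k(M,-)$ to
\[
B\longrightarrow B\otimes_AB\longrightarrow B\otimes_AB\otimes_AB.
\]
This sequence is exact by faithfully flat descent \cite[Tag~023M]{SP}, and
$M$ is projective. Hence the class vanishes.
\end{proof}

\section{The equivalence for group schemes}\label{s:proof}

We now prove Theorem~\ref{main}. We write $E=h_*\sG$ and $L=\Lie(G,I)$, and
likewise with primes.

\subsection{Proof of the theorem: equivalence, exactness, properties}

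\numpar{Proof of (1)}
An equivalence of categories with finite products induces an equivalence on
group objects. Finite products of rigid schemes are rigid, so the group
objects among rigid schemes are the rigid group schemes. By
Propositions~\ref{prop:schemes} and~\ref{prop:groups}, the functor $h_*$ is
therefore an equivalence from rigid $k[I]$-group schemes to extensions with a
section. Each of the schemes $G$ and $\sG\simeq h^*G$ is a base change of the
other, so one is differentially flat if and only if the other is. This gives
the stated equivalence.

It commutes with a base change $k\to k'$ because $R[I]=R[k'\otimes I]$ for
every $k'$-algebra $R$. The last assertion is Lemma~\ref{lem:section}, since a
flat module is projective if it is finitely presented or if $k$ is a
field.\qed

\numpar{Proof of (2)}
The formation of the groups $E(R)=\sG(R[I])$ and $G(R)$ commutes with
kernels, hence so does that of $L(R)=\ker(E(R)\to G(R))$. So the three rows
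are left exact. Also $G\to G''$ is an fpqc epimorphism, by base change. If
$\sG'$ is smooth, then so is the $\sG'$-torsor $\sG\to\sG''$. The lifting
criterion for $R[I]\to R$ then says that
\[
E(R)\longrightarrow G(R)\times_{G''(R)}E''(R)
\]
is surjective. Hence $E\to E''$ is an fpqc epimorphism, and taking the fibre
over $1\in G(R)$ shows that $L\to L''$ is one too.

Conversely, suppose that $h_*$ takes $\sG'\to\sG\to\sG''$ to a short exact
sequence. The composite $\sG'\to\sG''$ is trivial because $h_*$ is faithful.
The $G'$-torsor $G\to G''$ is faithfully flat, hence so is $\sG\to\sG''$
by~\ref{par:fibre}. Its kernel is thus flat with special fibre $G'$, and it
equals $\sG'$ by~\ref{par:fibre} again. That $h_*$ is an equivalence on
smooth objects follows from (1) and~(4).\qed

\numpar{Proof of (4)}
As schemes we have $\sG\simeq h^*G$ and $E\simeq L\times G$. Hence $E$ is
flat by~\ref{par:lie}, and $G$ is a retract of $E$. It also follows
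from~\ref{par:lie} that if one of $\sG$, $G$, $E$ is of finite type, or
smooth, then all three are.

If $\sG$ is commutative, so are the groups $\sG(R[I])$. If $E$ is
commutative, then so is $G$, and the multiplication of $\sG$ and its opposite
induce the same morphism of tangent torsors. They are equal by
Proposition~\ref{prop:schemes}.

The fibres of $\sG$ are those of $G$. It remains to see that, over a field,
$G$ has $P$ if and only if $E$ does. Each of the six properties passes to
quotients and to extensions of affine group schemes over a field (see
\cite[IV, \S\S2, 4]{DG70} for unipotent and solvable groups, and
\cite[15.4]{Bo91} for quotients of split groups). So it suffices to check
that $L$ has $P$ when $G$ does. Now $L$ is a product of copies of $\GG_a$,
hence connected, unipotent and solvable. In the three other cases $G$ is of
finite type, so the product is finite, and $L$ is smooth and split
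unipotent.\qed

\subsection{Proof of the theorem: sums and scalar multiples}

\numpar{The operations}
We recall the definitions of \cite[\S1.2]{RT19} in a form common to both
sides. Fix $G$. For a finite free $k$-module $J$, let $\mathcal D(J)$ be the
groupoid of rigid $k[J]$-group schemes with special fibre identified with
$G$, and $\mathcal E(J)$ the groupoid of extensions of $G$ by $\Lie(G,J)$. A
linear map $u\colon J\to J'$ induces functors $u_*$: base change along
$k[J]\to k[J']$ on $\mathcal D$, and pushout along $\Lie(G,u)$ on
$\mathcal E$.

Two objects $Z_1,Z_2$ over $J_1,J_2$ are the images, under the two
projections, of an object $\langle Z_1,Z_2\rangle$ over $J_1\oplus J_2$,
unique up to unique isomorphism. For extensions it is the fibre product over
$G$. For deformations it is the gluing along $G=\Spec(A)$, which on rings is
$A[J_1]\times_AA[J_2]=A[J_1\oplus J_2]$. On both sides, the operations on
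objects over $I$ are
\begin{equation}\label{eq:ops}
Z_1+Z_2=\mathrm{add}_*\langle Z_1,Z_2\rangle,\qquad
\lambda Z=(\lambda\,\mathrm{id}_I)_*Z\quad(\lambda\in k),
\end{equation}
where $\mathrm{add}\colon I\oplus I\to I$ is the sum. The zero object comes
from $J=0$.

\numpar{Proof of (3)}
We write $h_*$ for Weil restriction from any $k[J]$. Let
$\sG\in\mathcal D(J)$ and $u\colon J\to J'$. The ring map $R[J]\to R[J']$
gives a homomorphism
\[
(h_*\sG)(R)=\sG(R[J])\longrightarrow\sG(R[J'])=(h_*u_*\sG)(R).
\]
It lies over the identity of $G$. On the kernels it composes derivations with
$u$, so it is $\Lie(G,u)$. By the universal property of the pushout, it
induces a morphism in $\mathcal E(J')$, necessarily invertible:
\[
\theta_u\colon u_*h_*\sG\isomto h_*u_*\sG.
\]
Taking for $u$ the two projections, we get
$h_*\langle\sG_1,\sG_2\rangle\simeq\langle h_*\sG_1,h_*\sG_2\rangle$. Taking
then $u=\mathrm{add}$ and $u=\lambda\,\mathrm{id}_I$ in \eqref{eq:ops}, we get
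\[
h_*(\sG_1+\sG_2)\simeq h_*\sG_1+h_*\sG_2,\qquad
h_*(\lambda\sG)\simeq\lambda\,h_*\sG.
\]

Being induced by the maps $R[J]\to R[J']$, the $\theta_u$ are natural in
$\sG$ and compatible with composition in $u$ and with base change in $k$. On
both sides, the unit, associativity, commutativity and distributivity
constraints are composites of the isomorphisms $(u'u)_*\simeq u'_*u_*$ and of
those expressing the uniqueness of $\langle-,-\rangle$. Hence $h_*$ respects
them.\qed

\subsection{Comparison with Weil extension}

The proof of Theorem~\ref{main} is complete. Let us check that the
quasi-inverse is the one described in \cite[\S4.3]{RT19}. Let
$\beta_{\sX}\colon h^*h_*\sX\to\sX$ be the counit, given for a $k[I]$-algebra
$R$ by the multiplication map $R\otimes k[I]\to R$. Let
$\exp\colon h^*L\to h^*G$ be the restriction of the homomorphism
$\beta_{h^*G}$. For an extension $E$ with a section $s$ such that $s(1)=1$,
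the \emph{Weil extension} of $E$ is $h^*E/K_{-1}$, where
\[
K_{-1}=\{\iota(\xi)s(g)\ ;\ g=\exp(-\xi)\}\subset h^*E.
\]
By Theorem~\ref{main} we may assume that $E=h_*\sG$. By \eqref{eq:rule}, the
map $\T G\to E$, $\xi0_g\mapsto\iota(\xi)s(g)$, is an isomorphism of tangent
torsors. It is therefore $h_*\sigma$ for an isomorphism of schemes
$\sigma\colon h^*G\to\sG$, and $\sigma(1)=1$ because $s(1)=1$. Naturality of
$\beta$ gives
\[
\beta_{\sG}\big(\iota(\xi)s(g)\big)=\sigma\big(\exp(\xi)\,g\big).
\]
So the homomorphism $\beta_{\sG}$ is surjective on points and has kernel
$K_{-1}$. Thus $K_{-1}$ is a normal subgroup independent of $s$, and
$h^*E/K_{-1}\simeq\sG$ functorially.

\appendix
\section{On the hypotheses}

\subsection{Two counterexamples}

In both examples $I=k\varepsilon$ has rank one.

\begin{example}[An extension without a section]\label{ex:section}
Let $k=\ZZ$. Choose a free resolution $0\to F_1\to F_0\to\QQ\to0$; it does
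not split, as $\QQ$ is not projective. The homomorphism
$q\colon\VV(F_0)\to\VV(F_1)$ has kernel $\VV(\QQ)$. The preimage of
$\frac1{n!}\ZZ$ in $F_0$ has the form $F_1\oplus\ZZ$. Hence $\Sym(F_0)$ is a
filtered colimit of polynomial rings over $\Sym(F_1)$, and $q$ is faithfully
flat. A section of $q$ would give a retraction $\Sym(F_0)\to\Sym(F_1)$, whose
degree one component $F_0\to F_1$ would split the resolution. So $q$ has no
section.

The group $G=\VV(F_1)\times\VV(\QQ)$ is differentially flat, since
$F_1\oplus\QQ$ is flat. Moreover $\Lie(G,I)\simeq G$, with trivial adjoint
action. Consequently
\[
E=\VV(F_0)\times\VV(\QQ)\times\VV(F_1)\longrightarrow G,\qquad
(a,b,c)\longmapsto(q(a),b),
\]
whose kernel is $\VV(\QQ)\times\VV(F_1)$, is an object of $\Ext(I)/k$. It has
no section, so it is not the Weil restriction of a rigid group scheme.
\end{example}

\begin{example}[Commutativity is not a fibrewise condition]\label{ex:comm}
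Let $k$ be a field and $\sG=\GG_a\rtimes\GG_a$ over $k[\varepsilon]$, where
$t$ acts as multiplication by $1+\varepsilon t$. The only fibre of $\sG$ is
the commutative group $\GG_a^2$. Yet $(h_*\sG)(k)=\sG(k[\varepsilon])$ is not
commutative.
\end{example}

\subsection{Extensions without a section}\label{ss:general}

Here schemes need not be affine. The constructions of
Subsection~\ref{ss:torsor} are local on $X$, so they still apply. Call $\sX$
\emph{locally rigid} if $h_*\sX\to X$ has sections fpqc locally on $X$. Then
$h_*\sX$ is a torsor under the affine $X$-group $\T X$, hence a scheme. Every
smooth $k[I]$-scheme is locally rigid. Define \emph{fpqc tangent torsors} by
asking in Definition~\ref{def:torsor} only that $P$ be an fpqc torsor under
$\T X$. The following reconstruction of a ring from a torsor is close to the
one used for extensions of algebras in \cite{Wi11}.

\begin{prop}\label{prop:general}
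The functor $h_*$ is an equivalence from locally rigid $k[I]$-schemes to fpqc
tangent torsors, and from locally rigid $k[I]$-group schemes to the category
of all extensions.
\end{prop}

\begin{proof}
Let $\pi\colon P\to X$ be an fpqc tangent torsor. For $U\subset X$ open, let
$\cO^+(U)$ be the set of pairs $(a,f)$, with $a\in\cO(U)$ and
$f\in\cO(\pi^{-1}U)\otimes I$, such that
\[
f(v+p)=v(a)+f(p).
\]
By the Leibniz rule, $(a,f)\mapsto\pi^*a+f$ identifies $\cO^+$ with a sheaf
of $k[I]$-subalgebras of $\pi_*\cO_P[I]$. Fix $a$. Over a $U$-scheme on which
$P$ has a section, a solution $f$ is freely determined by its value on that
section. So the solutions form an fpqc torsor under the quasi-coherent sheaf
$\cO_U\otimes I$, and this torsor is trivial when $U$ is affine. We obtain an
exact sequence
\[
0\longrightarrow\cO_X\otimes I\longrightarrow\cO^+\longrightarrow\cO_X
\longrightarrow0,
\]
in which the kernel is $I\cO^+$. An extension of $\cO_X$ by a quasi-coherent
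ideal of square zero defines a scheme \cite[Tag~05YV]{SP}. Thus
$P^+=(|X|,\cO^+)$ is a $k[I]$-scheme with special fibre $X$. Pullback of
pairs makes it functorial in $P$.

Evaluation of functions defines an equivariant $X$-morphism $P\to h_*P^+$.
So $P^+$ is locally rigid, and this morphism of torsors is an isomorphism. If
$P=h_*\sX$, evaluation also defines a map of $k[I]$-algebras
$\cO_{\sX}\to\cO^+$, which is the identity modulo $I$. The composite
$\cO_X\otimes I\twoheadrightarrow I\cO_{\sX}\to I\cO^+=\cO_X\otimes I$ is the
identity, so this map is an isomorphism too. Both isomorphisms are natural,
which proves the first claim. The second follows on taking group objects,
since the proof of Proposition~\ref{prop:groups} uses neither affineness nor
the section.
\end{proof}

\end{document}
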